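\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\y}{\boldsymbol{y}}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\br}[2]{\langle #1\rangle_{#2}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\Av}{Av}

\begin{document}

\title[Tensorization of entropy for Coulomb and Riesz gases]
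{From the mean-field regime to fixed temperature: tensorization of entropy without defect for Coulomb and Riesz gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the relative entropy with respect to the $N$-particle Coulomb gas on $\T^d$, $d\ge3$, is bounded by a constant times the sum of the one-particle conditional entropies, for all $N$ and all charges $\Gamma\le cN^{2/d}$. There is no additive defect, no symmetry is assumed, and the constant tends to $1$ as $c\to0$. This range contains the mean-field regime, where $\Gamma$ is fixed, and it reaches the thermodynamic limit at fixed density and fixed high temperature. The same holds for periodic Riesz gases $|x|^{-s}$ with $s>0$ and $d-2\le s<d$, and for Coulomb gases on $\rr^d$ in any confining potential whose Laplacian is bounded from above. As consequences, the Gibbs sampler mixes in the optimal order of $N\log N$ steps, dimension-free concentration and Brascamp-Lieb inequalities hold, and one-particle log-Sobolev inequalities pass to $N$ particles with almost no loss. The proof combines a negative correlation inequality, valid whatever particles are frozen, with a Carleson-type estimate along a random exposure of the particles.
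\end{abstract}

\maketitle

\section{Introduction}

\subsection{Notation and functional inequalities}

\subsubsection{Basic notation}
Let $\T^d=\rr^d/\zz^d$, with its Haar probability measure $dx$. For $x\in\T^d$, $|x|$ is the distance from $x$ to $0$. Fourier coefficients are written $\hat f(\xi)$, $\xi\in\zz^d$. For an even kernel $K$ we set
$$
K[f,g]:=\iint K(x-y)f(x)g(y)\,dx\,dy,\qquad K[f]:=K[f,f].
$$
A configuration is $x=(x^1,\dots,x^N)$, and $x^{-i}$ is obtained by deleting $x^i$. A probability density and the corresponding measure are denoted by the same letter, and $\mu(f)=\int f\,d\mu$.

\subsubsection{Entropy and tensorization}
Put $\phi(u):=u\log u-u+1$. We shall use that $\phi(u)\ge(u-1)^2/(2\max(u,1))$. The relative entropy of a probability measure $Q=f\mu$ is $H(Q|\mu)=\Ent_\mu(f)=\int\phi(f)\,d\mu$. For measures on a product of $N$ spaces, let $Q_i(\cdot|x^{-i})$ and $\mu_i(\cdot|x^{-i})$ be the conditional laws of $x^i$. We say that $\mu$ satisfies the \emph{approximate tensorization of entropy} with constant $C$ if
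\begin{equation}\label{AT}
H(Q|\mu)\le C\sum_{i=1}^N\int H\big(Q_i(\cdot|x^{-i})\,\big|\,\mu_i(\cdot|x^{-i})\big)\,Q(dx)
\end{equation}
whenever $H(Q|\mu)<\infty$. Product measures satisfy it with $C=1$. The \emph{log-Sobolev inequality} (LSI) with constant $C_{\rm LS}$ reads $\Ent_\mu(f^2)\le2C_{\rm LS}\int|\nabla f|^2d\mu$ for smooth $f$. Inequality \eqref{AT} reduces the LSI for $\mu$ to the LSI for its one-particle conditional laws.

\subsection{Coulomb and Riesz gases on the torus}
Let $d\ge1$ and $0<s<d$. The periodic Riesz kernel $W$ is defined by $\hat W(0)=0$ and $\hat W(\xi)=c_{d,s}|\xi|^{s-d}$ for $\xi\ne0$, where $c_{d,s}|\xi|^{s-d}$ is the Fourier transform of $|x|^{-s}$ on $\rr^d$. It is smooth off the origin, and $W(x)-|x|^{-s}$ is smooth near the origin. The Coulomb kernel is the case $s=d-2$, $d\ge3$. For $N\ge2$ and a charge $\Gamma>0$, we consider
\begin{equation}\label{muN}
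\mu_N(dx)=\frac1{Z_N}\exp\Big(-\beta\sum_{i<j}W(x^i-x^j)\Big)dx^1\cdots dx^N,\qquad\beta:=\frac{\Gamma}{N-1}.
\end{equation}
Two regimes must be distinguished, see \cite{Serfaty}. In the \emph{mean-field regime}, $\Gamma$ is fixed as $N\to\infty$. In the \emph{fixed temperature regime}, $\beta=\beta_*N^{-s/d}$ with $\beta_*$ fixed, so that $\Gamma\sim\beta_*N^{1-s/d}$. After a dilation by $N^{1/d}$, the second one describes a gas of unit density at inverse temperature $\beta_*$ in a torus of volume $N$. In the Coulomb case this is the one-component plasma.

Both regimes are described by the parameters
\begin{equation}\label{param}
\alpha:=\min(2,d-s),\qquad\ell:=(1+\Gamma)^{-1/\alpha},\qquad\vep:=\beta\ell^{-s},\qquad\sigma:=\beta^{1/s}=\vep^{1/s}\ell .
\end{equation}
For the Coulomb gas, $\ell$ is the Debye length, $\vep$ is the plasma parameter, and $\sigma$ is the distance at which a pair has energy of order one.

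\subsection{Objectives: a dependent tensorization for the entropy}
Guillin, Liu, Nectoux and Wu \cite{GLNW} asked how one-particle functional inequalities can be transferred to $\mu_N$ in spite of the singularity of $W$. On $\T^3$, for a small fixed charge, they obtained a dependent tensorization of the Poincar\'e and transport-information inequalities, with a loss which disappears at weak coupling. For the entropy, they showed that the criteria of Marton \cite{Marton}, Otto-Reznikoff and Zegarlinski are inapplicable for every $\Gamma>0$. They replaced \eqref{AT} by an inequality with an additive defect controlled by a partition function, and deduced a uniform LSI under a condition satisfied for $\Gamma\le0.84$. The partition function is unbounded in $N$ when $s\ge d/2$, which excludes the Coulomb gas in dimension $d\ge4$.

We prove \eqref{AT} itself, in every dimension and for charges which grow with $N$ up to the fixed temperature scale. At that scale, the total influence of the other particles on a given one diverges, because $|x|^{-s}$ is not integrable at infinity. The proof must therefore use the sign of the interaction. It has three parts.

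\emph{Negative correlation.} After adding a nonnegative short-range kernel, the Boltzmann factor $e^{-\beta W}$ becomes conditionally negative definite. We show that a form of this property survives when any number of particles are frozen and any number are integrated out (Proposition~\ref{P-two}). The remaining error involves only pairs of nearby particles.

\emph{Close pairs.} We expose the particles in a random order. When $n$ of them remain, the entropy per particle changes by a relative error of order $1/n$, with a small prefactor. Adding up these errors would cost a small power of $N$. But a given particle has a close neighbor among the remaining ones only during a short part of the exposure, and a Carleson-type estimate makes the sum converge (Lemma~\ref{L-carleson}).

\emph{Labels.} If $Q$ is not symmetric, there is a second error of order $1/n$, due to particles whose label can be guessed from their position. We control it by the information carried by the labels (Lemma~\ref{L-labels}).

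\subsection{Main results}

\begin{thm}\label{T-main}
Let $s>0$ and $d-2\le s<d$. For every $\kappa>0$ there is $c=c(d,s,\kappa)>0$ such that, for all $N\ge2$, all
\begin{equation}\label{range}
\Gamma\le c\,N^{1-s/d},
\end{equation}
and every probability measure $Q$ on $(\T^d)^N$ with $H(Q|\mu_N)<\infty$,
\begin{equation}\label{main}
H(Q|\mu_N)\le(1+\kappa)\sum_{i=1}^N\int H\big(Q_i(\cdot|x^{-i})\,\big|\,\mu_i(\cdot|x^{-i})\big)\,Q(dx).
\end{equation}
\end{thm}

For the Coulomb gas on $\T^3$, the condition is $\Gamma\le cN^{2/3}$. Theorem~\ref{T-main} is a special case of the next result, which covers blocks of particles and all the exponents $s$. For $0\le m\le N$, let $\HH_m$ be the relative entropy between the marginals of $Q$ and of $\mu_N$ on a set of $m$ labels, averaged over all such sets. Thus $\HH_N=H(Q|\mu_N)$, and by the chain rule the sum in \eqref{main} equals $N(\HH_N-\HH_{N-1})$.

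\begin{thm}\label{T-block}
Let $0<s<d$ and $\kappa>0$. There is $\vep_0=\vep_0(d,s,\kappa)>0$ such that, if $N\ge2$, $\vep\le\vep_0$ and $H(Q|\mu_N)<\infty$, then for $1\le m\le N$,
\begin{equation}\label{block}
\frac{1}{1+\kappa}\,\HH_m\le\frac mN\,H(Q|\mu_N)\le(1+\kappa)\,(\HH_N-\HH_{N-m}).
\end{equation}
\end{thm}

For fixed $\Gamma$, $\vep=O(1/N)$. Hence, in the mean-field regime, the best constant in \eqref{AT} is at most $1+o(1)$ for every charge, every dimension and every $0<s<d$.

Our third result concerns the Coulomb gas on $\rr^d$ in its usual fixed temperature normalization. It requires no convexity, and the potential may have several wells.

\begin{thm}\label{T-Rd}
Let $d\ge3$ and $\kappa>0$. There is $\vep_0=\vep_0(d,\kappa)>0$ with the following property. Let $N\ge2$, $\beta_*>0$, $M>0$, and let $V\in C^2(\rr^d)$ satisfy $\Delta V\le M$ and $\int\exp(-\beta_*N^{2/d}V)\,dx<\infty$. If $\beta_*^{d/2}M^{d/2-1}\le\vep_0$, then \eqref{main} and \eqref{block} hold for the probability measure on $(\rr^d)^N$ with density proportional to
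$$
\exp\Big(-\beta_*N^{\frac2d-1}\Big[\sum_{i<j}|x^i-x^j|^{2-d}+N\sum_{i=1}^NV(x^i)\Big]\Big).
$$
\end{thm}

We state the consequences on the torus. Let $\Pi$ be the transition kernel of the Gibbs sampler, which picks $i$ uniformly and redraws $x^i$ from $\mu_i(\cdot|x^{-i})$.

\begin{cor}\label{C-cons}
Under the assumptions of Theorem~\ref{T-main} or of Theorem~\ref{T-block}, with $\kappa\le\frac15$, the following hold.
\begin{enumerate}[(a)]
\item {\rm(Entropy decay and mixing)} For every $Q$, $H(Q\Pi|\mu_N)\le\big(1-\frac1{(1+\kappa)N}\big)H(Q|\mu_N)$. Moreover,
$$
\sup_{x}\|\delta_x\Pi^t-\mu_N\|_{\rm tv}\le C(d,s)\,N^{-1/6}\qquad\text{for all }t\ge4N\log N .
$$
\item {\rm(Concentration)} If $F$ is continuous and $\sum_i(F-\inf_{x^i}F)^2\le1$, then
$$\mu_N\big(F\ge\mu_N(F)+t\big)\le e^{-t^2/(2+2\kappa)},\qquad t>0.$$
\item {\rm(Brascamp-Lieb inequality)} For all measurable $g_1,\dots,g_N\ge0$ on $\T^d$,
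$$\int\prod_{i=1}^Ng_i(x^i)\,d\mu_N\le\prod_{i=1}^N\|g_i\|_{L^{1+\kappa}(dx)}.$$
\item {\rm(Propagation of the LSI)} If all the laws $\mu_i(\cdot|x^{-i})$ satisfy the LSI with constant $C_{{\rm LS},1}$, then $\mu_N$ satisfies it with constant $(1+\kappa)C_{{\rm LS},1}$.
\end{enumerate}
\end{cor}

The order $N\log N$ in (a) is optimal, since $(1-o(1))N\log N$ steps are needed before every particle has moved. In (d), one may take for $d=3$, $s=1$ and $\Gamma<2\pi$ the explicit constant of \cite[Proposition~3.1]{GLNW}. The one-site constant depends on $\Gamma$, however, and we do not obtain a uniform LSI for the gradient form at fixed temperature (see Section~\ref{S-disc}).

\subsection{Related literature}
For singular interactions in dimension at least two, most of the functional inequalities known to be uniform in $N$ concern the mean-field regime. Besides \cite{GLNW}, Becker and Menegaki \cite{BM} proved a Poincar\'e inequality at small charge, and Rosenzweig \cite{Ros} proved an LSI for the planar gas at every fixed charge. The paper \cite{Ros} also announces joint work with Delgadino and Gvalani, which includes the LSI at every fixed charge for the periodic Coulomb gas in dimensions two and three. The defective inequalities of \cite{GLNW,Ros} rest on bounds for partition functions, see \cite{WZ}. At fixed temperature, convexity is available for ordered particles on the line \cite{CL}, and Chafa\"i \cite{Chafai} and Suzuki \cite{Suzuki} found the Poincar\'e constant of the Ginibre ensemble for symmetric functions. To our knowledge, \eqref{AT} with a constant independent of $N$ was not known for the Coulomb gas in dimension $d\ge3$, in either regime.

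For spin systems, \eqref{AT} follows from weak dependence, spatial mixing, spectral independence or curvature \cite{Marton,CMT,CP,CLV,CS}. For continuum gases with a potential $\varphi\ge0$ at activity $z$, Dai Pra and Posta \cite{DPP} obtained entropy decay when $z\int(1-e^{-\varphi})<1$, which excludes long-range potentials. Kondratiev, Kuna and Ohlerich \cite{KKO} observed that positive definiteness of $1-e^{-\varphi}$ gives a spectral gap, see also \cite{GJMPPS}. For a Riesz kernel, $1-e^{-\beta W}$ is flat to infinite order at the origin, so it is not positive definite.

Several ideas used below come from earlier work. The comparison of successive entropy increments through a two-particle inequality is due to Cryan, Guo and Mousa \cite{CGM}, for strongly log-concave measures; see also \cite{AJKPV,LS}. The induction in Proposition~\ref{P-two} is modeled on the trickle-down theorem of Oppenheim \cite{Opp} and its matrix version \cite{ALO}. The density bound of Lemma~\ref{L-density} is a variant of Thoma's estimates by isotropic averaging \cite{Thoma1,Thoma2}. Splitting a kernel into a positive definite part and a nonnegative part goes back to the theory of stability \cite{FR}, and Bellman functions are a standard tool for Carleson embeddings \cite{NTV}.

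\subsection{Organization of the paper}
Section~\ref{S-two} studies the conditional measures of $\mu_N$ and proves the negative correlation inequality, first as a quadratic inequality and then for probability densities. Section~\ref{S-ent} turns it into an entropy inequality and proves the results stated above. Two lemmas on kernels are proved in the appendix.

\section{Negative correlation for the conditional measures}\label{S-two}

The proof uses auxiliary parameters, which are chosen in the following order: a small $\lambda\in(0,\frac12]$; then a small $\tau\in(0,1)$ and a large $L$; then a large integer $n_0$; and finally $\vep_0$. Every statement below is made for $L$ large enough given $\lambda$, for $n_0$ large enough given $L$, and for $\vep$ small enough given all of them. The constants $C_0,c_0$ depend only on $(d,s)$. The constants $C,C_1,C_2,\dots$ may also depend on $\lambda$, but never on $\tau,L,n_0,\vep,N$ or on the positions of frozen particles. The values of $C_0,c_0,C$ may change from line to line.

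We write $A:=e^{-\beta W}$. Since $W$ is bounded from below and $\beta\le\vep$, we have $A\le2$.

\subsection{Density bounds}
Let $\eta$ be the probability density on $\rr^d$ proportional to $(1+|x|^2)^{-\gamma/2}$, where $\gamma=2d-s$ if $s>d-2$, and $\gamma=d+3$ if $s\le d-2$. Let $\eta_R$ be the periodization of $R^{-d}\eta(\cdot/R)$.

\begin{lem}\label{L-eta}
Let $0<r\le R\le1$.
\begin{enumerate}[(a)]
\item $c_0\le R^d(1+|x|/R)^\gamma\eta_R(x)\le C_0$, $\ \eta_r*\eta_R\le C_0\eta_R$, and $0\le\hat\eta_R(\xi)\le C_0(1+R|\xi|)^{-d-1}$.
\item $\eta_R*W\le W+C_0R^\alpha$.
\end{enumerate}
\end{lem}

The proof is given in Section~\ref{A-eta}. We also note that $|W|\le C_0|x|^{-s}$, and that every probability density $\rho$ satisfies
\begin{equation}\label{pot}
|\cdot|^{-s}*\rho\le C_0\|\rho\|_\infty^{s/d}.
\end{equation}
We call \emph{field density} a probability density $\rho$ proportional to $\prod_jA(\cdot-y^j)$, with at most $N-1$ poles $y^j$. For $1\le n\le N$ and $\y\in(\T^d)^{N-n}$, let $\mu_n^{\y}$ be the conditional law under $\mu_N$ of $(x^1,\dots,x^n)$, the other particles being frozen at $\y$. In this section, $\bE$ is the expectation under $\mu_n^{\y}$, and $b$ is the density of $x^1$ under $\mu_n^{\y}$.

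\begin{lem}\label{L-density}
Every field density $\rho$ satisfies
\begin{equation}\label{field}
\rho\le C_0\,\eta_R*\rho\quad(0<R\le\ell),\qquad\rho\le C_0\ell^{-d},\qquad\tfrac12\le A*\rho\le2 .
\end{equation}
Moreover, for all $n$ and $\y$,
\begin{equation}\label{dens}
nb\le C_0\,\vep^{-1}\ell^{-d}.
\end{equation}
\end{lem}

\begin{proof}
By Jensen's inequality,
\begin{equation}\label{jensen}
\eta_R*\rho(z)\ge\rho(z)\exp\Big(\beta\sum_j(W-\eta_R*W)(z-y^j)\Big).
\end{equation}
By Lemma~\ref{L-eta}(b), the negative terms in the exponent add up to at least $-C_0\Gamma\ell^\alpha\ge-C_0$. This gives the first bound in \eqref{field}, and $R=\ell$ gives the second. Then $A*\rho\ge e^{-\beta W*\rho}\ge e^{-C_0\vep}$ by \eqref{pot}, which gives the third.

By \eqref{pot}, $\eta_\ell*W\le C_0\ell^{-s}$. Hence there is $c_0$ such that $\beta(W-\eta_\ell*W)(z)\ge\vep$ for $|z|\le2c_0\ell$. Let $\mathcal N_z$ be the number of indices $i\le n$ such that $x^i$ lies in the ball $\mathcal B_z$ of center $z$ and radius $c_0\ell$, and let $\mathcal M:=\sup_z\bE\,\mathcal N_z$. Apply \eqref{jensen} with $R=\ell$ to the conditional density of $x^1$ given all the other particles. This yields
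$$
\bE\big[\mathcal N_ze^{\vep(\mathcal N_z-1)}\big]=n\,\bE\big[\one_{\mathcal B_z}(x^1)e^{\vep(\mathcal N_z-1)}\big]\le C_0n\int_{\mathcal B_z}\eta_\ell*b\le C_0\mathcal M .
$$
The function $t\mapsto te^{\vep t}$ is convex on $[0,\infty)$, so $\mathcal Me^{\vep(\mathcal M-1)}\le C_0\mathcal M$ and $\mathcal M\le C_0/\vep$. Finally, $b\le C_0\eta_\ell*b$ by \eqref{field}, and $\eta_\ell\le C_0\ell^{-d}\eta_\ell*\one_{\mathcal B_0}$ by Lemma~\ref{L-eta}(a). Therefore $nb\le C_0\ell^{-d}\mathcal M$.
\end{proof}

\subsection{Decomposition of the Boltzmann factor}
Closeness of two particles will be measured by the kernel
$$
\chi:=\sigma^d\eta_{L\sigma},\qquad\text{for which}\qquad\theta:=\sup\chi\le C_0L^{-d}.
$$
It is positive and positive definite. Since $\vep$ is small, $L\sigma\le\ell$.

\begin{lem}\label{L-split}
There are a constant $C_*=C_*(d,s)$ and an even continuous kernel $k$ such that:
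\begin{enumerate}[(a)]
\item $0\le k\le C\sigma^d\eta_\sigma$ and $|1-A-k|\le\Lambda$, where $\Lambda(x):=\min(\lambda,C_*\beta|x|^{-s})$. In particular $A+k\ge\frac12$.
\item For all bounded $f,g$ with $\int f\,dx=0$,
$$A[f]+(k+2\chi)[g]\le C\,(\sigma^d\eta_\sigma+\chi)\big[\,|f-g|\,\big].$$
\end{enumerate}
\end{lem}

The proof is given in Section~\ref{A-split}. The second function $g$ is essential. We shall put the large values of a density into $g$, so that they do not appear on the right-hand side.

For $n\ge2$, a bounded even kernel $K$ and bounded functions $f,g$, define
$$
\br{f,g}{K}:=\bE\Big[\frac KA(x^1-x^2)f(x^1)g(x^2)\Big],\qquad B(f,g):=\br{f,g}{A}=\bE[f(x^1)g(x^2)].
$$
Given $x^3,\dots,x^n$, the pair $(x^1,x^2)$ has density $A(x^1-x^2)\rho(x^1)\rho(x^2)/A[\rho]$ for a field density $\rho$. Thus $\br{f,g}{K}=\bE\big[K[f\rho,g\rho]/A[\rho]\big]$. In particular, the forms $\br{\cdot,\cdot}{\chi}$ and $\br{\cdot,\cdot}{1}$ are positive semidefinite. If $K\ge0$, then $\br{f,f}{K}\le\br{f^2,1}{K}$. We also set $\delta:=\vep^{1-s/d}$ and
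$$
q(z):=\bE\big[\chi(x^1-x^2)\,\big|\,x^1=z\big],\qquad
\tilde q(z):=\bE\Big[\frac{\chi(x^1-x^2)\chi(x^1-x^3)}{A(x^2-x^3)}\,\Big|\,x^1=z\Big],
$$
with $\tilde q:=0$ if $n=2$.

\begin{lem}\label{L-q}
The following bounds hold for all $n\ge2$ and all $\y$.
\begin{enumerate}[(a)]
\item For every field density, $(\sigma^d\eta_\sigma+k+\chi)*\rho\le C\,(A\chi)*\rho$. Hence $\br{f,1}{k+\chi}\le C\int qf\,db$ for $f\ge0$.
\item $q\le C_0\delta/n$, and $\br{f,1}{\Lambda}\le C\delta n^{-s/d}\,b(f)$ for $f\ge0$.
\item If $n\ge3$, then $q^2\le8\tilde q$ and $(n-2)\tilde q\le C\delta q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) By \eqref{field} with $R=L\sigma$ and Lemma~\ref{L-eta}(a), $\sigma^d\eta_\sigma*\rho\le C_0\chi*\rho$. Thus $k*\rho\le C\chi*\rho$. Since $A+k\ge\frac12$,
\begin{equation}\label{chiA}
\chi\le2A\chi+2\theta k .
\end{equation}
For $L$ large, it follows that $\chi*\rho\le4(A\chi)*\rho$, which proves the first claim. In probabilistic terms, it gives
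\begin{equation}\label{cond}
\bE\Big[\frac{k+\chi}{A}(x^1-x^2)\,\Big|\,x^{-2}\Big]\le C\,\bE\big[\chi(x^1-x^2)\,\big|\,x^{-2}\big],
\end{equation}
and the second claim follows.

(b) By \eqref{dens}, the density of $x^2$ given $x^1$ is at most $C_0\ell^{-d}/(\vep n)$. As $\int\chi=\sigma^d$, we get $q\le C_0\vep^{d/s-1}/n\le C_0\delta/n$. By \eqref{pot}, $\bE[\Lambda(x^1-x^2)|x^1]\le C_0\delta n^{-s/d}$. We conclude with (a) and $\Lambda\le2A\Lambda+k$.

(c) Condition on all the particles except $x^2,x^3$, and let $\rho$ be the associated field density. The conditional mean of $\chi(x^1-x^2)$ is at most $2\chi*\rho(x^1)/A[\rho]$. The conditional mean of the variable defining $\tilde q$ equals $(\chi*\rho(x^1))^2/A[\rho]$. Since $A[\rho]\ge\frac12$, Jensen's inequality gives $q^2\le8\tilde q$. Next,
$$
\frac{\chi(x^1-x^3)}{A(x^2-x^3)}\le2\chi(x^1-x^3)+2\theta\,\frac kA(x^2-x^3).
$$
By \eqref{cond} for the pair $(x^2,x^3)$ and \eqref{dens} for $n-2$ particles, the mean of the right-hand side given $(x^1,x^2)$ is at most $C\delta/(n-2)$. This proves the last bound.
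\end{proof}

\subsection{From two particles to $n$ particles}
Let $Pf(z):=\bE[f(x^2)|x^1=z]$. This is a self-adjoint Markov operator on $L^2(b)$, whose norm we denote by $\|\cdot\|$, and $B(f,g)=\int fPg\,db$. Since $\bE[(\sum_if(x^i))^2]\ge0$,
\begin{equation}\label{Plow}
P\ge-\frac1{n-1}.
\end{equation}

\begin{prop}\label{P-two}
For all $2\le n\le N$, all $\y$ and all bounded $f,g$,
\begin{equation}\label{two1}
B(f,f)+\br{g,g}{k+2\chi}\le C\int q\,(f-g)^2\,db+2\,b(f)^2 .
\end{equation}
If $b(f)=0$, then also
\begin{equation}\label{two2}
B(f,f)+\br{g,g}{k+2\chi}+\frac n4\|Pf\|^2\le C\int q\,(f-g)^2\,db .
\end{equation}
\end{prop}

\begin{proof}
We prove by induction on $n$, for all $\y$ at once, that
\begin{equation}\label{ind}
B(f,f)+\br{g,g}{k+2\chi}\le\int\varpi_n(f-g)^2\,db+2\,b(f)^2,\qquad\varpi_n:=C_1q+C_2(n-2)\tilde q,
\end{equation}
where $C_1$ is fixed in Step~1 and $C_2:=256C_1^2$. By Lemma~\ref{L-q}(b,c), $\varpi_n\le2C_1q\le\frac1{20}$ for small $\vep$. So \eqref{ind} implies \eqref{two1}.

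\textbf{Step 1. Two particles.} Let $n=2$, and let $\rho$ be the field density with poles $\y$. Put $\mathcal R(f,g):=\frac{C_1}2\int qfg\,db$, and consider the quadratic form
$$
\mathcal Q(f,g):=B(f,f)+\br{g,g}{k+2\chi}-\mathcal R(f-g,f-g)
$$
on pairs of functions. By Lemma~\ref{L-split}(b) applied to $(f\rho,g\rho)$ and by Lemma~\ref{L-q}(a), we can choose $C_1$ so that $\mathcal Q(f,g)\le0$ whenever $\rho(f)=0$. On the other hand, $\mathcal R(1,1)\le\frac14$ and $\mathcal Q(1,0)\ge\frac34$. For arbitrary $(f,g)$, the polynomial $t\mapsto\mathcal Q(f-t,g)$ thus has a positive leading coefficient and is nonpositive at $t=\rho(f)$. Its discriminant is nonnegative, which gives
$$
\mathcal Q(f,g)\le\tfrac43\big(b(f)-\mathcal R(f-g,1)\big)^2\le2b(f)^2+4\mathcal R(f-g,1)^2\le2b(f)^2+\mathcal R(f-g,f-g).
$$
This is \eqref{ind} for $n=2$.

\textbf{Step 2. A rough bound on the spectrum.} Let $n\ge3$, and assume \eqref{ind} for $n-1$ particles. Freeze $x^n=z$, apply \eqref{ind} to $(f-Pf(z),0)$, and integrate in $z$. We obtain $P-P^2\le\frac1{20}(1-P^2)$. So every spectral value $t\ne1$ of $P$ satisfies $t\le\frac1{20}(1+t)\le\frac1{10}$. The value $1$ is therefore isolated, and its eigenfunctions are constant because $(x^1,x^2)$ has an a.e.\ positive density. With \eqref{Plow}, the spectrum of $P$ on centered functions lies in $[-\frac12,\frac1{10}]$.

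\textbf{Step 3. The induction.} Freeze $x^n$ again, apply \eqref{ind} to a pair $(\tilde f,g)$, and integrate. By the tower property and the definitions of $q$ and $\tilde q$,
\begin{equation}\label{avg}
\int\tilde f\,(P-2P^2)\tilde f\,db+\br{g,g}{k+2\chi}\le\int\bar\varpi\,(\tilde f-g)^2\,db,\qquad\bar\varpi:=C_1q+C_2(n-3)\tilde q .
\end{equation}
We choose $\tilde f=f+2e$, where $e:=Pf-b(f)$. We have $t(1-2t)(1+2t)^2=t+t^2(2-4t-8t^2)$, and $2-4t-8t^2\ge1$ on $[-\frac12,\frac1{10}]$. By Step~2, the first term of \eqref{avg} is thus at least $B(f,f)-2b(f)^2+\|e\|^2$. Moreover, maximizing over the value of $e$ gives the pointwise bound
$$
\bar\varpi\,(f-g+2e)^2-e^2\le\frac{\bar\varpi}{1-4\bar\varpi}\,(f-g)^2\le(\bar\varpi+8\bar\varpi^2)(f-g)^2 .
$$
By Lemma~\ref{L-q}(c), $8\bar\varpi^2\le32C_1^2q^2\le C_2\tilde q$. Hence $\bar\varpi+8\bar\varpi^2\le\varpi_n$, and \eqref{ind} holds for $n$ particles.

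\textbf{Step 4. Proof of \eqref{two2}.} Let $b(f)=0$, and apply \eqref{two1} to $(\tilde f,g)$ with $\tilde f:=f+(n-1)Pf$. By \eqref{Plow}, $B(\tilde f,\tilde f)\ge B(f,f)+(n-1)\|Pf\|^2$. By Lemma~\ref{L-q}(b), the right-hand side is at most $C\int q(f-g)^2db+C\delta(n-1)\|Pf\|^2$. This gives \eqref{two2} once $C\delta\le\frac12$.
\end{proof}

\subsection{The inequality for probability densities}\label{S-nonlin}
Let $u_1,\dots,u_n$ be bounded positive functions with $b(u_i)=1$. A bar or the symbol $\Av_i$ denotes the average over $i$, and $\Av_{i\ne j}$ is the average over ordered pairs of distinct indices. Set
$$
w_i:=u_i-1,\qquad w_{-i}:=\frac1{n-1}\sum_{j\ne i}w_j,\qquad\psi_i:=\frac{(u_i-1)_+^2}{u_i},
$$
$$
\bh:=\Av_i\int\phi(u_i)\,db,\qquad\mathbf p:=\Av_i\int_{\{u_i>\sqrt n\,\bar u\}}u_i\,db,\qquad a:=\frac s{8\gamma}.
$$
Note that $a\le\min(\frac18,\frac sd)$.

\begin{prop}\label{P-nonlin}
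For all $n\ge2$,
\begin{equation}\label{nl1}
\Av_{i\ne j}B(w_i,w_j)\le\frac{C\,\bh}{\log(1/\vep)}.
\end{equation}
If $n\ge n_0$, then for all measurable sets $O_1,\dots,O_n\subset\T^d$,
\begin{equation}\label{nl2}
\begin{aligned}
&\Av_{i\ne j}B(w_i,w_j)+\frac n{32}\Av_i\|Pw_{-i}\|^2+\frac14\Av_{i\ne j}\br{\psi_i,u_j}{A\chi}\\
&\qquad\le C\Av_{i\ne j}\br{\psi_i\one_{O_i^c},u_j}{A\chi}+\frac{C\delta}n\Av_i\int_{O_i}\psi_i\,db+\frac{16\lambda}n\,\mathbf p+\frac{C\,\bh}{n^{1+a}} .
\end{aligned}
\end{equation}
\end{prop}

The point of \eqref{nl2} is that, in the first error term, the second particle carries the weight $u_j$. This will let us compare that term with an expectation under $Q$.

\begin{proof}
Write $w_i=v_i+p_i$, with $v_i:=\min(w_i,1)\in[-1,1]$ and $p_i:=(w_i-1)_+$. Treating the cases $u_i\le2$ and $u_i>2$ separately, one checks that
\begin{equation}\label{elem}
\psi_i\le\min(u_i,|w_i|),\qquad\psi_i\le(v_i)_+^2+p_i\le2\psi_i,\qquad v_i^2+p_i\le4\phi(u_i).
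\end{equation}
We abbreviate $\sum':=n^{-2}\sum_{i\ne j}$, and set
$$
S:=\int q\bar\psi\,db,\qquad J:={\sum}'\br{p_i,p_j}{k+\chi},\qquad D:=\Av_i\br{|w_i|,|w_i|}{\Lambda}.
$$
By Lemma~\ref{L-q}(b) and \eqref{elem}, $S\le C_0\delta\bh/n$.

\textbf{Step 1. Removing the diagonal.} Let $v^+:=\Av_i(v_i)_+$ and $v^-:=\Av_i(-v_i)_+$. We apply \eqref{two2} to $f=\bar w$ and $g=\bar p-v^-$. Then $f-g=v^+$ and $(v^+)^2\le2\bar\psi$. Since $k+\chi\ge0$ and $0\le v^-\le1$, and since $\br{\cdot,\cdot}{\chi}$ is positive semidefinite,
$$
\br{g,g}{k+\chi}\ge\br{\bar p,\bar p}{k+\chi}-2\br{\bar p,1}{k+\chi},\qquad
\br{g,g}{\chi}\ge\tfrac12\br{\bar w,\bar w}{\chi}-\br{v^+,v^+}{\chi}.
$$
The two subtracted terms are at most $CS$, by Lemma~\ref{L-q}(a). Separating the terms $i=j$, we get
$$
{\sum}'B(w_i,w_j)+\frac n4\|P\bar w\|^2+J+\frac12\br{\bar w,\bar w}{\chi}\le CS+\frac1n\Av_i\mathfrak d_i,
$$
where $\mathfrak d_i:=-B(w_i,w_i)-\br{p_i,p_i}{k}$. Since $\br{w_i,w_i}{1}\ge0$, Lemma~\ref{L-split}(a) gives
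$$
\mathfrak d_i\le\br{w_i,w_i}{1-A-k}+\br{w_i,w_i}{k}-\br{p_i,p_i}{k}\le\br{|w_i|,|w_i|}{\Lambda}+\br{v_i^2+2p_i,1}{k}.
$$
Thus $\Av_i\mathfrak d_i\le D+C\delta\bh/n$, and
\begin{equation}\label{st1}
{\sum}'B(w_i,w_j)+\frac n4\|P\bar w\|^2+J+\frac12\br{\bar w,\bar w}{\chi}\le CS+\frac Dn+\frac{C\delta\bh}{n^2}.
\end{equation}

\textbf{Step 2. Two bounds on $D$.} For $f\ge0$, \eqref{two1} with $g=f$ gives
\begin{equation}\label{self}
\br{f,f}{1}\le2\br{f,f}{A+k}\le4\,b(f)^2 .
\end{equation}
Split $p_i=p_i'+p_i''$ into two nonnegative parts. We have
$$
\br{|w_i|,|w_i|}{\Lambda}\le\br{v_i^2+2p_i,1}{\Lambda}+2\br{p_i,p_i'}{\Lambda}+\br{p_i'',p_i''}{\Lambda}.
$$
Using Lemma~\ref{L-q}(b), \eqref{self}, $\Lambda\le\lambda$ and $b(p_i)\le1$, we obtain
\begin{equation}\label{D0}
D\le C\delta n^{-s/d}\bh+2\Av_i\br{p_i,p_i'}{\Lambda}+4\lambda\Av_ib(p_i'').
\end{equation}
First take $p_i''=p_i\one_{\{u_i>\delta^{-1/2}\}}$. Then $p_i'\le\delta^{-1/2}$, so the second term is at most $C\delta^{1/2}\bh$. Since $\phi(u)\ge u(\log u-1)$, the third is at most $C\bh/\log(1/\vep)$. Therefore
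\begin{equation}\label{D1}
D\le C\,\bh/\log(1/\vep).
\end{equation}
Together with \eqref{st1}, this proves \eqref{nl1}.

Now let $n\ge n_0$ and take $p_i''=p_i\one_{\{u_i>\sqrt n\bar u\}}$. Then $\Av_ib(p_i'')\le\mathbf p$ and $p_i'\le\sqrt n\,(2+\bar p)$. If $|x|\ge n^{1/(8\gamma)}\sigma$, then $\Lambda(x)\le C_0n^{-a}$. Otherwise, $\chi(x)\ge c_0L^{-d}n^{-1/8}\ge n^{-1/4}$. Hence $\Lambda\le C_0n^{-a}+n^{1/4}\chi$, and
$$
\Av_i\br{p_i,p_i'}{\Lambda}\le C_0n^{-a}\Av_i\br{p_i,p_i}{1}+n^{3/4}\br{\bar p,2+\bar p}{\chi}.
$$
By \eqref{self} and \eqref{elem}, $\Av_i\br{p_i,p_i}{1}\le16\bh$. This also bounds the terms $i=j$ in $\br{\bar p,\bar p}{\chi}$, so that $\br{\bar p,2+\bar p}{\chi}\le J+C\bh/n$. Thus \eqref{D0} gives
\begin{equation}\label{D2}
D\le Cn^{-a}\bh+2n^{3/4}J+4\lambda\mathbf p .
\end{equation}

\textbf{Step 3. Changing the weight of the second particle.} Since $u_j\le2+p_j$ and $\psi_i\le1+p_i$,
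$$
\Xi:={\sum}'\br{\psi_i,u_j}{k+\chi}\le J+\br{2\bar\psi+\bar p,1}{k+\chi}\le J+CS .
$$
So \eqref{st1} implies, for some constant $C_3$,
\begin{equation}\label{st3}
{\sum}'B(w_i,w_j)+\frac n4\|P\bar w\|^2+\frac{J+\Xi}2+\frac12\br{\bar w,\bar w}{\chi}\le C_3S+\frac Dn+\frac{C\bh}{n^2}.
\end{equation}
Put $\psi_i^\circ:=\psi_i\one_{O_i^c}$ and $\psi^\circ:=\Av_i\psi_i^\circ$. As $A\le2$,
$$
S\le2\br{\psi^\circ,1}{\chi}+\frac{C_0\delta}n\Av_i\int_{O_i}\psi_i\,db .
$$
Write $1=\bar u-\bar w$, and use the Cauchy-Schwarz inequality for $\br{\cdot,\cdot}{\chi}$ together with $0\le\psi^\circ\le\bar u$. With $C_4:=2C_3+2C_3^2$, this gives
$$
2C_3\br{\psi^\circ,1}{\chi}\le C_4\br{\psi^\circ,\bar u}{\chi}+\tfrac12\br{\bar w,\bar w}{\chi}.
$$
By Lemma~\ref{L-eta}(a), $\chi\le C_0\min(L^{-d},L^{s-d}\beta|x|^{-s})$. We may therefore take $L$ so large that $C_4\chi\le\Lambda$ and $4\theta C_4\le1$. In $\br{\psi^\circ,\bar u}{\chi}$, we bound the terms $i=j$ using $\psi_i\le|w_i|$ and $u_i\le1+|w_i|$, and the other terms using \eqref{chiA}. We find
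$$
C_4\br{\psi^\circ,\bar u}{\chi}\le\frac Dn+\frac{C\bh}{n^2}+2C_4{\sum}'\br{\psi_i^\circ,u_j}{A\chi}+\frac12{\sum}'\br{\psi_i,u_j}{k}.
$$
Insert the last three displays in \eqref{st3}. The last sum cancels the part of $\Xi/2$ which comes from $k$, and the rest of $\Xi/2$ is at least $\frac14\sum'\br{\psi_i,u_j}{A\chi}$. We bound $2D/n$ by \eqref{D2}, and absorb $4n^{-1/4}J$ into $J/2$, taking $n_0\ge8^4$. The result is
\begin{equation}\label{st3b}
\begin{aligned}
&{\sum}'B(w_i,w_j)+\frac n4\|P\bar w\|^2+\frac14{\sum}'\br{\psi_i,u_j}{A\chi}\\
&\qquad\le C{\sum}'\br{\psi_i^\circ,u_j}{A\chi}+\frac{C\delta}n\Av_i\int_{O_i}\psi_i\,db+\frac{8\lambda}n\,\mathbf p+\frac{C\bh}{n^{1+a}}.
\end{aligned}
\end{equation}

\textbf{Step 4. Conclusion.} By \eqref{two2} with $(f,g)=(w_i,p_i)$, $\frac n4\|Pw_i\|^2\le C\int qv_i^2db+\mathfrak d_i$. By \eqref{D1}, it follows that $\Av_i\|Pw_i\|^2\le C\bh/n$. Since $w_{-i}=(n\bar w-w_i)/(n-1)$,
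$$
\frac n{32}\Av_i\|Pw_{-i}\|^2\le\frac n4\|P\bar w\|^2+\frac{C\bh}{n^2}.
$$
We insert this in \eqref{st3b} and multiply by $\frac n{n-1}\in[1,2]$, which turns $\sum'$ into $\Av_{i\ne j}$. This proves \eqref{nl2}.
\end{proof}

\section{Dependent tensorization of the relative entropy}\label{S-ent}

\subsection{Entropy increments along a random exposure}
It is enough to prove \eqref{block} for $Q=f\mu_N$ with $f$ bounded from above and away from zero. Indeed, replace $f$ by $f_M=\min(\max(f,1/M),M)$ and normalize. Each marginal density of $f_M\mu_N$, relative to the marginal of $\mu_N$, is at most one plus the corresponding density of $f\mu_N$. So each $\HH_m$ converges as $M\to\infty$, by dominated convergence.

Let $X$ have law $Q$, let $(I_1,\dots,I_N)$ be an independent uniform permutation of the labels, and put $x^j:=X^{I_j}$. We write $\pp$ and $\ee$ for the corresponding probability and expectation. The $\sigma$-fields
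$$
\GG_n:=\sigma\big((I_j,x^j):\ j>n\big),\qquad\FF_n:=\sigma(\GG_n,I_1,x^1),\qquad1\le n\le N,
$$
grow as $n$ decreases. Given $\GG_n$, there remain $n$ \emph{free} labels, and we use the notation of Section~\ref{S-two} for $\mu_n^{\y}$ with $\y=(x^{n+1},\dots,x^N)$. For a free label $i$, write the conditional law of $X^i$ given $\GG_n$ as $u_i\,b$. This is a $\GG_n$-measurable family to which Section~\ref{S-nonlin} applies. Define
$$
U_n:=u_{I_1}(x^1),\qquad h_n:=\ee\log U_n=\ee\,\bh .
$$
By the chain rule,
\begin{equation}\label{chain}
h_n=\HH_{N-n+1}-\HH_{N-n}.
\end{equation}
Our goal is to show that $h_n\le(1+\kappa)h_m$ whenever $m\le n$.

For $n\ge2$, let $\zeta_n:=(U_n/U_{n-1})^{1/2}$. Given $\GG_n$, $I_1=i$ and $I_n=j$, the pair $(x^1,x^n)$ has density $u_j(x^n)U_{n-1}$ with respect to the two-particle marginal of $\mu_n^{\y}$. Hence, for every bounded $\GG_n$-measurable family of functions $\Phi_{ij}$,
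\begin{equation}\label{tilt}
\ee\big[\zeta_n^2\,\Phi_{I_1I_n}(x^1,x^n)\,\big|\,\GG_n\big]=\Av_{i\ne j}\bE\big[u_i(x^1)u_j(x^2)\Phi_{ij}(x^1,x^2)\big].
\end{equation}
In particular,
\begin{equation}\label{drift}
\ee[\zeta_n^2\,|\,\FF_n]=1+Pw_{-I_1}(x^1).
\end{equation}
Set
$$
G_n:=\ee\big[\zeta_n^2-1-\log\zeta_n^2\big]\ \ge\ \ee\big[(\zeta_n-1)^2\big].
$$
Since $h_{n-1}-h_n=-\ee\log\zeta_n^2$, \eqref{tilt} with $\Phi=1$ gives
\begin{equation}\label{incr}
h_{n-1}-h_n=G_n-\ee\big[\Av_{i\ne j}B(w_i,w_j)\big].
\end{equation}
To express \eqref{nl2} in these terms, we introduce
$$
F_n:=(1-1/U_n)_+^2,\qquad\omega_n:=\ee[\chi(x^1-x^2)\,|\,\FF_n],\qquad E_n:=\{U_n>\sqrt n\,\bar u(x^1)\},
$$
$$
g_n:=\ee\Av_i\|Pw_{-i}\|^2,\qquad\mathsf G_n:=G_n+ng_n+\ee[F_n\omega_n].
$$

\begin{lem}\label{L-incr}
For all $n\ge2$,
\begin{equation}\label{incr1}
h_{n-1}-h_n\ge G_n-\frac{Ch_n}{\log(1/\vep)}.
\end{equation}
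For $n\ge n_0$,
\begin{equation}\label{incr2}
h_{n-1}-h_n\ge\frac{\mathsf G_n}{32}-C\,\ee\big[F_n\omega_n\one_{\{n\omega_n\le\tau\}}\big]-\frac{16\lambda}n\,\pp(E_n)-\frac{Ch_n}{n^{1+a}}.
\end{equation}
\end{lem}

\begin{proof}
The first bound follows from \eqref{incr} and \eqref{nl1}. For the second, note that given $\GG_n$, $\omega_n$ is a function of $(I_1,x^1)$. We can thus choose the sets $O_i$ so that $\{x^1\in O_{I_1}\}=\{n\omega_n>\tau\}$. We have $\psi_{I_1}(x^1)=U_nF_n$, and $\omega_n=\ee[\chi(x^1-x^n)|\FF_n]$ by exchangeability of the pairs $(I_j,x^j)$. Since $\frac12-(\zeta-1)^2\le\zeta^2\le2+2(\zeta-1)^2$ and $F_n\chi\le\theta$, \eqref{tilt} gives
\begin{align*}
\ee\Av_{i\ne j}\br{\psi_i,u_j}{A\chi}&=\ee\big[\zeta_n^2F_n\chi(x^1-x^n)\big]\ge\tfrac12\ee[F_n\omega_n]-\theta G_n,\\
\ee\Av_{i\ne j}\br{\psi_i\one_{O_i^c},u_j}{A\chi}&\le2\,\ee\big[F_n\omega_n\one_{\{n\omega_n\le\tau\}}\big]+2\theta G_n .
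\end{align*}
Furthermore, $\ee\,\mathbf p=\pp(E_n)$ and
$$
\frac1n\,\ee\Av_i\int_{O_i}\psi_i\,db=\frac1n\,\ee\big[F_n\one_{\{n\omega_n>\tau\}}\big]\le\frac1\tau\,\ee[F_n\omega_n].
$$
By \eqref{incr} and \eqref{nl2}, we obtain \eqref{incr2} with $\mathsf G_n/32$ replaced by
$$(1-C\theta)G_n+\frac{n}{32}\,g_n+\Big(\frac18-\frac{C\delta}\tau\Big)\ee[F_n\omega_n].$$
This is at least $\mathsf G_n/32$ for $L$ large and $\vep$ small.
\end{proof}

\subsection{Close pairs: a Carleson-type estimate}

\begin{lem}\label{L-carleson}
For $1\le m<n_1\le N$,
$$
\sum_{n=m+1}^{n_1}\ee\big[F_n\omega_n\one_{\{n\omega_n\le\tau\}}\big]\le C_0\sqrt\tau\,\Big(h_{n_1}+\sum_{n=m+1}^{n_1}\mathsf G_n\Big).
$$
\end{lem}

\begin{proof}
Let $t_n:=n\omega_n/\tau$ and $\Psi_n:=1-e^{-t_n}$. We follow the quantity $\ee[\Psi_nF_n]$. Put $Y_n:=1/U_n$ and $R_n:=(1-Y_n)_+$, so that $F_n=R_n^2$. Fix $n\ge2$. We omit the index $n$, use a prime for the index $n-1$, and write $\ee_n$ for $\ee[\,\cdot\,|\FF_n]$. Thus $Y'=\zeta^2Y$.

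\textbf{Step 1. The increment of $\Psi$.} The sequence $\omega_n$ is a martingale as $n$ decreases, so $\ee_nt'=(1-\frac1n)t$. For $v,v'\in(0,1]$, we have $v\log(v/v')-v+v'=v'\phi(v/v')\ge\frac12(v-v')^2$. With $v=e^{-t}$ and $v'=e^{-t'}$, this yields
\begin{equation}\label{dPsi}
\ee_n[\Psi'-\Psi]\le-\frac{te^{-t}}n-\frac12\,\ee_n\big[(\Psi'-\Psi)^2\big].
\end{equation}

\textbf{Step 2. The increment of $F$.} We have $|\min(\sqrt Y,1)-\min(\zeta\sqrt Y,1)|\le|\zeta-1|$, and thus $|R'-R|\le2|\zeta-1|$. A direct computation, in the two cases $Y<1$ and $Y\ge1$, gives
$$
F'-F=-2R\,(Y'-Y)+2R\,(Y'-1)_++(R'-R)^2 .
$$
The middle term vanishes unless $Y<1<Y'$. In that case $R\,(Y'-1)\le\min\big((\zeta^2-1)^2,\zeta^2\big)\le9(\zeta-1)^2$. By \eqref{drift},
$$
\ee_n[F'-F]\le2RY\,|Pw_{-I_1}(x^1)|+22\,\ee_n\big[(\zeta-1)^2\big].
$$
We multiply by $\Psi$ and use Young's inequality. Since $\Psi^2\le t$, and $Y^2\le Y$ when $R>0$,
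\begin{equation}\label{dF}
\Psi\,\ee_n[F'-F]\le\sqrt\tau\,\frac{tF}n+\frac n{\sqrt\tau}\,Y\,|Pw_{-I_1}(x^1)|^2+22\,\ee_n\big[(\zeta-1)^2\big].
\end{equation}
Note that $\ee\big[Y|Pw_{-I_1}(x^1)|^2\big]=g_n$.

\textbf{Step 3. The product.} Since $F'-F=2R(R'-R)+(R'-R)^2$ and $|\Psi'-\Psi|\le1$,
$$
(\Psi'-\Psi)(F'-F)\le\tfrac12F\,(\Psi'-\Psi)^2+12(\zeta-1)^2 .
$$
The first term on the right is cancelled by $F$ times the last term of \eqref{dPsi}. Adding \eqref{dF}, we get
$$
\ee[\Psi'F']-\ee[\Psi F]\le-\frac1n\,\ee[Fte^{-t}]+\frac{\sqrt\tau}n\,\ee[Ft]+\frac{ng_n}{\sqrt\tau}+34\,G_n .
$$
Sum over $m<n\le n_1$ and multiply by $\tau$. We have $\Psi_mF_m\ge0$, and $\ee[\Psi_{n_1}F_{n_1}]\le\ee F_{n_1}\le4h_{n_1}$ by \eqref{elem}. As $\tau t_n/n=\omega_n$,
$$
\sum_n\ee[F_n\omega_ne^{-t_n}]\le4\tau h_{n_1}+\sum_n\Big(\sqrt\tau\,\ee[F_n\omega_n]+\sqrt\tau\,ng_n+34\tau G_n\Big).
$$
The lemma follows because $e^{-t_n}\ge e^{-1}$ on $\{n\omega_n\le\tau\}$.
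\end{proof}

\subsection{The information carried by the labels}

\begin{lem}\label{L-labels}
Let $1\le m<n_1\le N$ and $h_*:=\max_{m\le n\le n_1}h_n$. Then
$$
\sum_{m<n\le n_1,\ n\ge256}\frac{\pp(E_n)}n\le C_0\Big(h_*+\sum_{n=m+1}^{n_1}G_n\Big).
$$
\end{lem}

\begin{proof}
Given $\GG_n$ and $x^1$, the label $I_1$ equals $i$ with probability $\pi_n(i):=u_i(x^1)/(n\bar u(x^1))$. Thus $E_n=\{\pi_n(I_1)>n^{-1/2}\}$. Write $\mathsf H$ for the conditional Shannon entropy and $\mathsf I$ for the conditional mutual information, and set
$$
V_n:=\log n-\mathsf H(I_1|\GG_n,x^1)=\ee\Av_i\int\phi(u_i/\bar u)\,\bar u\,db=h_n-\ee\int\phi(\bar u)\,db .
$$
Then $0\le V_n\le h_n$. Since $\phi(u)\ge u(\log u-1)$, we also have
\begin{equation}\label{Ecrude}
\big(\tfrac12\log n-1\big)\,\pp(E_n)\le V_n .
\end{equation}

\textbf{Step 1. Levels at which the label can be guessed.} Let $n\ge4$. By the chain rule,
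$$
V_{n-1}-V_n=\log\frac{n-1}n+\mathsf I(I_1;I_n|\GG_n,x^1)+\mathsf I(I_1;x^n|\GG_n,x^1,I_n).
$$
Given $\FF_n$, $I_n$ is uniform among the $n-1$ free labels other than $I_1$. Given only $(\GG_n,x^1)$, it therefore equals $j$ with probability $(1-\pi_n(j))/(n-1)$. So the first two terms add up to
$$
\mathsf H(I_n|\GG_n,x^1)-\log n=-\frac1n\,\ee\sum_j\phi\Big(\frac{n(1-\pi_n(j))}{n-1}\Big)\le-\frac{\phi(2/3)}n\,\pp\big(\pi_n(I_1)\ge\tfrac12\big).
$$
We claim that the third term is at most $G_n$. Let $\nu$ be the law of $x^n$ given $(\FF_n,I_n)$. Let $\nu'$ be $u_{I_n}$ times the law of a second particle given $x^1$ under $\mu_n^{\y}$, and let $M$ be the total mass of $\nu'$. By the formula for the pair density preceding \eqref{tilt}, $d\nu'/d\nu=\zeta_n^2$. Hence
$$
G_n=\ee\big[H(\nu\,|\,\nu'/M)+M-1-\log M\big]\ge\ee\,H(\nu\,|\,\nu'/M).
$$
The probability measure $\nu'/M$ depends only on $(\GG_n,x^1,I_n)$. Among such measures, the mean relative entropy of $\nu$ is smallest for the law of $x^n$ given $(\GG_n,x^1,I_n)$, and the minimum is the mutual information. This proves the claim. Summing over $n$, we get
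\begin{equation}\label{guess}
\sum_{m<j\le n_1,\ j\ge4}\frac1j\,\pp\big(\pi_j(I_1)\ge\tfrac12\big)\le C_0\Big(h_*+\sum_{n=m+1}^{n_1}G_n\Big).
\end{equation}

\textbf{Step 2. On $E_n$, the label can be guessed at a later level.} Let $\tilde X$ be obtained from $X$ by exchanging the coordinates $I_1$ and $I_2$. Since $\mu_N$ is exchangeable, for $n\ge2$,
$$
T_n:=\ee\Big[\frac{f(\tilde X)}{f(X)}\,\Big|\,\FF_n\Big]=\frac1{n-1}\sum_{l\ne I_1}\frac{u_l(x^1)}{u_{I_1}(x^1)}=\frac1{n-1}\Big(\frac1{\pi_n(I_1)}-1\Big),
$$
where the sum is over free labels. This is a nonnegative martingale as $n$ decreases. Let $n\ge256$ and $j(n):=\lfloor\sqrt n/4\rfloor\ge4$. On $E_n$ we have $T_n\le2/\sqrt n$. By Markov's inequality, $j(n)T_{j(n)}\le1$ with conditional probability at least $\frac12$, and then $\pi_{j(n)}(I_1)\ge\frac12$. Therefore
$$
\pp(E_n)\le2\,\pp\big(\pi_{j(n)}(I_1)\ge\tfrac12\big).
$$
The sum of $1/n$ over the integers $n$ with $j(n)=j$ is at most $C_0/j$. So \eqref{guess} bounds the contribution of the levels with $j(n)>m$. The other levels satisfy $m<n<16(m+1)^2$. The sum of $1/(n\log n)$ over this range is bounded uniformly in $m$, so they contribute at most $C_0h_*$, by \eqref{Ecrude}.
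\end{proof}

\subsection{Proof of Theorems~\ref{T-main} and~\ref{T-block}}

\begin{proof}[Proof of Theorem~\ref{T-block}]
Fix $m$, and choose $n_1\in[m,N]$ so that $h_{n_1}=\max_{m\le n\le N}h_n$. We show that $h_{n_1}\le(1+\kappa)h_m$, and we may assume that $n_1>m$. Let $\Sigma$ be the sum of $G_n$ over $m<n\le n_1$ with $n<n_0$, plus the sum of $\mathsf G_n$ over $m<n\le n_1$ with $n\ge n_0$. We add up \eqref{incr1} over the first range and \eqref{incr2} over the second one. Lemma~\ref{L-carleson}, applied to the second range, and Lemma~\ref{L-labels} give
$$
h_m-h_{n_1}\ge\Big(\frac1{32}-C_0\lambda-C\sqrt\tau\Big)\Sigma-\Big(C_0\lambda+C\sqrt\tau+\frac C{n_0^a}+\frac{Cn_0}{\log(1/\vep)}\Big)h_{n_1}.
$$
Here $C_0$ depends only on $(d,s)$, and $C$ only on $(d,s,\lambda)$. We choose successively $\lambda$, then $\tau$ and $L$, then $n_0$, then $\vep_0$, so that the first bracket is nonnegative and the second is at most $\kappa/(1+\kappa)$. We conclude that
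\begin{equation}\label{mono}
h_n\le(1+\kappa)\,h_m,\qquad1\le m\le n\le N .
\end{equation}
By \eqref{chain}, $\HH_N/N$ is the average of $h_1,\dots,h_N$, while $\HH_m/m$ is the average of the last $m$ of these numbers, and $(\HH_N-\HH_{N-m})/m$ is the average of the first $m$. Both inequalities in \eqref{block} thus follow from \eqref{mono}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T-main}]
Here $\alpha=d-s$. Under \eqref{range}, $\beta\le2cN^{-s/d}$ and $1+\Gamma\le(1+c)N^{(d-s)/d}$. Hence $\vep\le2c\,(1+c)^{s/(d-s)}$, which is at most $\vep_0$ for small $c$. The second inequality in \eqref{block}, with $m=1$, is \eqref{main}.
\end{proof}

\subsection{Consequences}

\begin{proof}[Proof of Corollary~\ref{C-cons}]
(a) Redrawing $x^i$ lowers the entropy by the $i$-th term of the sum in \eqref{main}. The contraction follows by convexity of $H(\cdot|\mu_N)$.

Start the chain at $x$, and condition on the labels picked during the first $t_0=\lceil\frac65N\log N\rceil$ steps. With probability at least $1-N^{-1/5}$, every label has been picked. On this event, let $Q$ be the conditional law at time $t_0$. By \eqref{field}, each new position has a density at most $C_0\ell^{-d}$ given the past. So $Q$ has a Lebesgue density at most $(C_0\ell^{-d})^N$. By \eqref{pot}, applied to the particle of a pair which was redrawn last, $\beta\int W(x^i-x^j)\,dQ\le C_0\vep$. Since $Z_N\le2^{N^2}$ and $\ell^{-\alpha}=1+\Gamma\le N$, we get $H(Q|\mu_N)\le C_0N^2$. After $t-t_0\ge\frac{14}5N\log N-1$ further steps, the entropy is at most $C_0N^{2-7/3}$. Pinsker's inequality completes the proof.

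(b) Let $F_i:=\inf_{x^i}F$. For $t\ge0$, $\Ent_{\mu_i}(e^{tF})\le\frac{t^2}2\mu_i\big((F-F_i)^2e^{tF}\big)$, see \cite[Chapter~6]{BLM}. By \eqref{main}, $\Ent_{\mu_N}(e^{tF})\le(1+\kappa)\frac{t^2}2\mu_N(e^{tF})$, and Herbst's argument applies.

(c) We use the duality of \cite{CCE}. We may assume that the $g_i$ are bounded from above and away from zero. Let $Q$ be proportional to $\prod_ig_i(x^i)\,\mu_N$, with marginals $Q^i$. The marginals of $\mu_N$ are uniform. By the first inequality in \eqref{block} with $m=1$,
\begin{align*}
\log\int\prod_ig_i\,d\mu_N&=\sum_iQ^i(\log g_i)-H(Q|\mu_N)\\
&\le\sum_i\Big(Q^i(\log g_i)-\frac{H(Q^i|dx)}{1+\kappa}\Big)\le\sum_i\log\|g_i\|_{L^{1+\kappa}(dx)}.
\end{align*}

(d) Apply \eqref{main} to $Q$ proportional to $f^2\mu_N$, and use the one-site LSI in each term.
\end{proof}

\subsection{Extensions and discussion}

\subsubsection{The Coulomb gas on $\rr^d$}
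\begin{proof}[Proof of Theorem~\ref{T-Rd}]
Let $s=d-2$, $W=|x|^{-s}$, $\beta=\beta_*N^{2/d-1}$ and $\tilde V=\beta_*N^{2/d}V$. Define $\ell$ by $\ell^{-2}=\beta_*MN^{2/d}$. Then $\Delta\tilde V\le\ell^{-2}$, and $\vep=\beta\ell^{-s}=\beta_*^{d/2}M^{d/2-1}$. After a dilation, we may assume that $\ell=1$.

We use the same kernels as before, without periodization, and field densities now contain the factor $e^{-\tilde V}$. Since $\eta$ is radial with a finite second moment, the mean value inequality gives $\eta_R*W\le W$ and $\eta_R*\tilde V\le\tilde V+C_0R^2$. Hence \eqref{jensen} holds up to a factor $e^{-C_0}$ for $R\le1$, and Lemma~\ref{L-density} follows as before. Lemma~\ref{L-split} holds on $\rr^d$ for $f,g\in L^1\cap L^\infty$, see the end of Section~\ref{A-split}. The rest of the proof of Theorem~\ref{T-block} uses the model only through these two lemmas, Lemma~\ref{L-eta}(a), \eqref{pot}, and the fact that the density is a product of one-particle factors and of the pair factors $A$. It therefore applies without change.
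\end{proof}

\subsubsection{Scope of the method}\label{S-disc}
Two properties of the interaction are used. Its positive definiteness gives Lemma~\ref{L-split}. Its mean value property gives \eqref{dens}, which says that frozen charges cannot compress the free ones. For $s\ge d-2$ and $\Gamma\ge1$, the right-hand side of \eqref{dens} is of order $N$, and this is why the fixed temperature regime is reached. For $s<d-2$, the condition of Theorem~\ref{T-block} amounts to $\Gamma\le cN^{2/(2+s)}$, which is beyond the mean-field scale but below the fixed temperature scale. The threshold $s=d/2$ of \cite{GLNW} plays no role, since $\mu_N$ is never compared with a product measure.

We have not made $\vep_0$ explicit, and we have not treated logarithmic kernels. Nor do we prove a uniform LSI for the Langevin dynamics at fixed temperature. For large $\Gamma$, exceptional configurations of the poles create deep wells for one particle, so that Corollary~\ref{C-cons}(d) would have to be supplemented by an estimate on such configurations.

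\section{Appendix}

\subsection{Proof of Lemma~\ref{L-eta}}\label{A-eta}
(a) Since $\gamma>d$, the terms of the periodization other than the nearest one add up to at most $C_0R^{\gamma-d}$. This gives the two-sided bound. For the convolution, we may assume $|x|>R$, since otherwise $\sup\eta_R\le C_0\eta_R(x)$. Where $|y|\le|x|/2$ we have $\eta_R(x-y)\le C_0\eta_R(x)$, and where $|y|>|x|/2$ we have $\eta_r(y)\le C_0r^{\gamma-d}|x|^{-\gamma}\le C_0\eta_R(x)$. Integrating $\eta_r(y)\eta_R(x-y)$ over the two regions proves the claim. Finally, $\eta$ is a mixture of centered Gaussians and all its derivatives are integrable, which gives the Fourier bounds.

(b) If $s\le d-2$, then $\Delta W\le C_0$ in the sense of distributions. The mean of the periodic function $W$ over a sphere of $\rr^d$ of center $x$ and radius $t$ is thus at most $W(x)+C_0t^2$. Since $\eta$ is radial with a finite second moment, the claim follows.

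If $s>d-2$, we use the identity satisfied by the optimizers of the Hardy-Littlewood-Sobolev inequality \cite{Lieb}: on $\rr^d$, $|\cdot|^{-s}*\eta$ is a multiple of $(1+|x|^2)^{-s/2}$. Letting $|x|\to\infty$ shows that the multiple is $1$. The function $|x|^{-s}-(R^2+|x|^2)^{-s/2}$ is nonnegative. As $s>d-2$, it is integrable, with integral $C_0R^{d-s}$. Comparing Fourier coefficients, we see that $W-\eta_R*W$ is its periodization minus this integral. \qed

\subsection{Proof of Lemma~\ref{L-split}}\label{A-split}
\textbf{Step 1. A truncation of $W$.} Let $e_t$ be the periodization of $e^{-t|x|}$. Its Fourier coefficients are $c_d\,t\,(t^2+4\pi^2|\xi|^2)^{-(d+1)/2}$. On $\rr^d$ we have $|x|^{-s}=c_s\int_0^\infty t^{s-1}e^{-t|x|}dt$. Let $r:=K\sigma$, where $K\ge1$ will depend only on $(d,s,\lambda)$. Then $r\le1$ for small $\vep$. Set
$$
U:=c_s\int_{1/r}^\infty t^{s-1}e_t\,dt,\qquad W_r:=W-U,\qquad\mm(\xi):=(1+|\xi|)^{s-d}(1+r|\xi|)^{-s-1}.
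$$
Then $0\le U(x)\le C_0|x|^{-s}e^{-|x|/(4r)}$ and $|\hat W_r(0)|\le C_0$. For $\xi\ne0$,
$$
\hat W_r(\xi)=c_sc_d\int_0^{1/r}\frac{t^s\,dt}{(t^2+4\pi^2|\xi|^2)^{(d+1)/2}}\in[c_0\mm(\xi),\,C_0\mm(\xi)].
$$
The weight $\mm$ is radially decreasing, and it satisfies $\mm(\xi/2)\le C_0\mm(\xi)$ and $\sum_\xi\mm(\xi)\le C_0r^{-s}$. Consequently $\mm*\mm\le C_0r^{-s}\mm$. Also, $|W_r|\le C_0\min(r^{-s},|x|^{-s})$.

Define $A_r:=e^{-\beta W_r}$ and $k:=A_r-A=A_r(1-e^{-\beta U})$. In the exponential series for $A_r$, the term of order $j\ge2$ has Fourier coefficients bounded by $C_0^jK^{-s(j-1)}\beta\mm/j!$, because $\beta r^{-s}=K^{-s}$. For $K$ large, we therefore have
\begin{equation}\label{Ar}
c_0\beta\mm(\xi)\le-\hat A_r(\xi)\le C_0\beta\mm(\xi),\qquad\xi\ne0,
\end{equation}
and $|1-A_r|\le2\beta|W_r|\le\min(\lambda,C_*\beta|x|^{-s})$. Moreover $0\le k\le2\min(1,\beta U)\le C\sigma^d\eta_\sigma$. This proves (a).

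\textbf{Step 2. Fourier bounds on $k$ and $\chi$.} Let $\mm_1(\xi):=\sigma^d(1+\sigma|\xi|)^{-d-1}$. Since $\beta=\sigma^s$, we have $\mm_1\le C\beta\mm$ everywhere, and $\beta\mm\le C\mm_1$ for $|\xi|\ge1/\sigma$. We claim that
\begin{equation}\label{khat}
|\hat k|\le C\mm_1 .
\end{equation}
For $|\xi|\le1/\sigma$, this follows from $\int k\le C\sigma^d$. For $|\xi|>1/\sigma$, we bound $\hat A_r$ by \eqref{Ar}, and $\hat A$ by integration by parts. Indeed, $A$ is smooth on $\T^d$, and the bounds $|\nabla^jW|\le C_0|x|^{-s-j}$, $j\le d+1$, give
$$
|\nabla^{d+1}A(x)|\le C_0|x|^{-d-1}e^{-(\sigma/|x|)^s}\sum_{j=1}^{d+1}(\sigma/|x|)^{js}.
$$
The right-hand side has integral at most $C_0/\sigma$, so $|\hat A(\xi)|\le C_0\sigma^d(\sigma|\xi|)^{-d-1}$. This proves \eqref{khat}. Next, by Lemma~\ref{L-eta}(a), for $\xi\ne0$,
\begin{equation}\label{chihat}
0\le\hat\chi(\xi)\le C_0\sigma^d(L\sigma|\xi|)^{s-d}(1+\sigma|\xi|)^{-s-1}\le CL^{s-d}\beta\mm(\xi).
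\end{equation}

\textbf{Step 3. Proof of (b).} Let $w:=f-g$ and $\mathcal E:=\beta\sum_\xi\mm(\xi)|\hat f(\xi)|^2$, and recall that $\hat f(0)=0$. Since $\chi$ is positive definite,
$$
A[f]+(k+2\chi)[g]\le A_r[f]-2k[f,w]+k[w]+4\chi[f]+4\chi[w].
$$
By \eqref{Ar}, $A_r[f]\le-c_0\mathcal E$. By \eqref{chihat}, $4\chi[f]\le\frac{c_0}2\mathcal E$ for $L$ large. By \eqref{khat}, $\mm_1\le C\beta\mm$ and Young's inequality,
$$
2|k[f,w]|\le\frac{c_0}2\mathcal E+C\sum_\xi\mm_1(\xi)|\hat w(\xi)|^2\le\frac{c_0}2\mathcal E+C\,e_{1/\sigma}[w].
$$
Both $k$ and $e_{1/\sigma}$ are nonnegative and at most $C\sigma^d\eta_\sigma$. This proves (b).

On $\rr^d$, we omit the periodizations, replace Fourier series by Fourier integrals, and take $\mm(\xi)=|\xi|^{s-d}(1+r|\xi|)^{-s-1}$. This weight is integrable and has the properties of $\mm$ used above. The bounds on $\hat A_r$ and $\hat A$ then refer to $A_r-1$ and $A-1$, and the constant does not contribute to $A_r[f]$ because $\int f=0$. The three steps are otherwise unchanged. \qed

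\begin{thebibliography}{99}

\bibitem{ALO} D. Abdolazimi, K. Liu and S. Oveis Gharan, A matrix trickle-down theorem on simplicial complexes and applications to sampling colorings, \emph{Proceedings of FOCS 2021}.

\bibitem{AJKPV} N. Anari, V. Jain, F. Koehler, H. T. Pham and T.-D. Vuong, Entropic independence: optimal mixing of down-up random walks, \emph{Proceedings of STOC 2022}.

\bibitem{BM} S. Becker and A. Menegaki, Spectral gaps for mean-field Coulomb gases, arXiv:2608.21215.

\bibitem{BLM} S. Boucheron, G. Lugosi and P. Massart, \emph{Concentration inequalities}, Oxford University Press, 2013.

\bibitem{CMT} P. Caputo, G. Menz and P. Tetali, Approximate tensorization of entropy at high temperature, \emph{Ann. Fac. Sci. Toulouse Math.} 24 (2015), 691--716.

\bibitem{CP} P. Caputo and D. Parisi, Block factorization of the relative entropy via spatial mixing, \emph{Comm. Math. Phys.} 388 (2021), 793--818.

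\bibitem{CS} P. Caputo and J. Salez, Entropy factorization via curvature, arXiv:2407.13457.

\bibitem{CCE} E. Carlen and D. Cordero-Erausquin, Subadditivity of the entropy and its relation to Brascamp-Lieb type inequalities, \emph{Geom. Funct. Anal.} 19 (2009), 373--405.

\bibitem{Chafai} D. Chafa\"i, An optimal Poincar\'e inequality for the complex Ginibre log-gas, arXiv:2608.19358.

\bibitem{CL} D. Chafa\"i and J. Lehec, On Poincar\'e and logarithmic Sobolev inequalities for a class of singular Gibbs measures, in \emph{Geometric Aspects of Functional Analysis}, Lecture Notes in Math., Springer, 2020.

\bibitem{CLV} Z. Chen, K. Liu and E. Vigoda, Optimal mixing of Glauber dynamics: entropy factorization via high-dimensional expansion, \emph{Proceedings of STOC 2021}.

\bibitem{CGM} M. Cryan, H. Guo and G. Mousa, Modified log-Sobolev inequalities for strongly log-concave distributions, \emph{Ann. Probab.} 49 (2021), 506--525.

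\bibitem{DPP} P. Dai Pra and G. Posta, Entropy decay for interacting systems via the Bochner-Bakry-\'Emery approach, \emph{Electron. J. Probab.} 18 (2013).

\bibitem{FR} M. E. Fisher and D. Ruelle, The stability of many-particle systems, \emph{J. Math. Phys.} 7 (1966), 260--270.

\bibitem{GJMPPS} A. G\"obel, M. Jenssen, M. Michelen, M. Pappik, W. Perkins and L. Schiller, Uniqueness, analyticity and mixing for Gibbs point processes via spectral gaps, arXiv:2606.28009.

\bibitem{GLNW} A. Guillin, W. Liu, B. Nectoux and L. Wu, From one particle to $N$ particles: uniform transport-information and log-Sobolev inequalities for Coulomb gases on the torus, arXiv:2610.35350.

\bibitem{KKO} Y. Kondratiev, T. Kuna and N. Ohlerich, Spectral gap for Glauber type dynamics for a special class of potentials, \emph{Electron. J. Probab.} 18 (2013).

\bibitem{LS} J. Lee and J. Seo, Antiferromagnetic models are clique-minimizing, arXiv:2608.17920.

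\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy-Littlewood-Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.

\bibitem{Marton} K. Marton, An inequality for relative entropy and logarithmic Sobolev inequalities in Euclidean spaces, \emph{J. Funct. Anal.} 264 (2013), 34--61.

\bibitem{NTV} F. Nazarov, S. Treil and A. Volberg, Bellman function in stochastic control and harmonic analysis, in \emph{Oper. Theory Adv. Appl.} 129, Birkh\"auser, 2001.

\bibitem{Opp} I. Oppenheim, Local spectral expansion approach to high dimensional expanders, Part I: descent of spectral gaps, \emph{Discrete Comput. Geom.} 59 (2018), 293--330.

\bibitem{Ros} M. Rosenzweig, Uniform logarithmic Sobolev inequalities for the 2D Coulomb gas at the diffusive temperature scale, arXiv:2608.24863.

\bibitem{Serfaty} S. Serfaty, Lectures on Coulomb and Riesz gases, arXiv:2407.21194.

\bibitem{Suzuki} K. Suzuki, Spectral gap for unlabelled Ginibre interacting Brownian motion, arXiv:2608.17437.

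\bibitem{Thoma1} E. Thoma, Overcrowding and separation estimates for the Coulomb gas, arXiv:2210.05902.

\bibitem{Thoma2} E. Thoma, A maximum principle for the Coulomb gas: microscopic density bounds, confinement estimates, and high temperature limits, arXiv:2501.02733.

\bibitem{WZ} Z. Wang and X. Zhao, Uniform partition-function estimates for Coulomb modulated energy at all positive temperatures, arXiv:2609.00867.

\end{thebibliography}

\end{document}
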